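\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\Sd}{\mathcal S_d}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\HUR}{\mathrm{HUR}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title[A sublinear bound for irreducibility]
{A sublinear bound for the irreducibility of Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix arbitrary ramification types for the special fibres of a degree
$d$ covering of $\PP^1$. We prove that the Hurwitz space of such
coverings with Galois group $\Sd$ is irreducible once the number of
simple branch points exceeds by $Cd^{2/3}$ the least number allowed
by the Riemann--Hurwitz formula. Here $C$ is an absolute constant.
The corresponding stabilization theorem is proved for the
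factorization semigroup of the symmetric group.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\HUR_{d,t}^{\Sd}(\PP)$ be the Hurwitz space of degree $d$
coverings of $\PP$ with Galois group $\Sd$ and with a given
collection $t$ of types of local monodromies. A fibre is called
\emph{special} if its local monodromy is neither trivial nor a
transposition. The space is irreducible if there are no special
fibres (\cite{Cl}, \cite{H}), one (\cite{BE}), or two (\cite{W}).
With three special fibres it can be reducible (\cite{W}). For
arbitrary special fibres, Kulikov \cite{K1} proved irreducibility
when $t$ contains at least $3(d-1)$ transpositions. Analogues for
other conjugacy classes and other base curves are given in \cite{K2}
and \cite{KK}. Irreducibility is also known for coverings of genus
zero whose local monodromies are cycles (\cite{LO}), and for coverings
of genus $g$ with at least $3g+d-1$ transpositions if all local
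monodromies but one are cycles (\cite{Mul}).

Let $k$ be the number of transpositions in $t$ and $\iota$ the total
ramification in the special fibres. The Riemann--Hurwitz formula
$2g-2=-2d+\iota+k$ forces
$$k\geq k_0:=\max(0,\,2d-2-\iota),$$
and $k-k_0=\min(k,2g)$. Our main result (Theorem \ref{main}) is that
there is an absolute constant $C$ such that \emph{a non-empty space
$\HUR_{d,t}^{\Sd}(\PP)$ is irreducible if}
\begin{equation}\label{hyp}
k\geq k_0+\frac{C\,d}{\sqrt{d^{2/3}+k_0}},
\end{equation}
\emph{in particular, if $k\geq k_0+Cd^{2/3}$.} There is no restriction
on the number of special fibres or on their types. For example, if
$\iota\geq 2d-2$, then $Cd^{2/3}$ transpositions suffice instead of
$3(d-1)$. We do not know whether the last term in (\ref{hyp}) can be
replaced by a constant. Condition (\ref{hyp}) is not met when the
genus is small compared with $\sqrt d$.

In section 1, we study coverings from which no handle, that is, no
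non-separating pair of equal transpositions, can be split off. We
show that their genus can be concentrated over one pair of pants. The
technique of pushing branch points across curves comes from \cite{BE}
and \cite{GK}; on dual graphs it acts by folds in the sense of
\cite{St}.

In section 2, we prove that a handle can be split off when $k$ and
$g$ are large compared with $d^{2/3}$. This is a quantitative
analogue, in the presence of special fibres, of Gabai's simple loop
theorem \cite{Ga}. A maximum principle for the Hodge norm forces
cycles of the special monodromies to be cut, and the Hodge index
theorem forces the resulting pieces to meet again. (For branched
hyperbolic structures, degeneration under the motion of branch points
is studied in \cite{Lin}.)

In section 3, handles are used repeatedly to bring a factorization to
a standard form, about $\sqrt d$ letters at a time. The semigroup
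language and the facts on products of transpositions are taken from
\cite{K1}. In section 4, the result is applied to Hurwitz spaces.

Throughout, $L=\lceil\log_2d\rceil+1$, permutations act on the right,
and all constants implied by $O(\cdot)$ are absolute.

\section{Coverings with movable branch points}

\subsection{Handles, joins, and cuts}
Let $P$ be a compact connected oriented surface and $f:Y\to P$ a
branched covering, with $Y$ connected and no branch points on
$\partial P$. Some of the simple branch points are declared
\emph{movable}, and all other branch points \emph{fixed}. A
\emph{deformation} of $f$ is obtained by moving the movable points in
the interior of $P$ without collisions of branch points. It does not
change $f$ over $\partial P$.

A \emph{handle} is a disc in $P$ containing exactly two branch points,
both movable and with equal local monodromies, such that the annulus
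lying over this disc does not separate $Y$. We call $f$
\emph{handle-free} if no deformation of it has a handle. This property
is inherited by
\begin{itemize}
\item a component of the preimage of a subsurface of $P$;
\item the covering obtained by capping boundary circles with discs,
branched only at their centres, which are fixed;
\item the map $Y\to Y'$ in a factorization $Y\to Y'\to P$ in which
$Y'\to P$ is unbranched at the movable points.
\end{itemize}
For the last case, note that a generic motion in $Y'$ projects to a
motion in $P$ without collisions, and that a handle can be shrunk.

Choose a simple arc from a movable point to a point $o\in\partial P$,
avoiding the other branch points. It defines a transposition of
$f^{-1}(o)$. Removing a thin neighbourhood of the arc from $P$, and
its preimage from $Y$, is called a \emph{push}. It is a push \emph{at}
a boundary circle $x$ of $Y$ if one of the two transposed points lies
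on $x$. The new surface is $Y$ cut along an arc connecting these two
points. If they lie on different circles, the push is a \emph{join}:
the two circles merge, and the surface stays connected and keeps its
genus. Otherwise it is a \emph{cut}: one circle becomes two, and
either the surface falls into two pieces or, for a
\emph{non-separating} cut, its genus drops by one. A boundary circle
is \emph{joinable} if some deformation admits a join at it.

\begin{lem}\label{blocks}
Suppose that there is a movable point, and let $x$ be a boundary
circle of $Y$. Then some deformation admits a push at $x$. The circle
$x$ is not joinable if and only if there is a factorization
$Y\to Y'\to P$ such that $Y'\to P$ is unbranched at the movable points
and $x$ is the full preimage of a boundary circle of $Y'$.
\end{lem}

\proof Fix $o\in f(x)$. Let $T$ be the set of transpositions of
$f^{-1}(o)$ defined by all arcs as above in all deformations, and let
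$H$ be the group generated by $T$. Let $\lambda$ be a simple loop at
$o$ with monodromy $\rho$. When a movable point crosses $\lambda$, the
monodromy is multiplied on the right by an element of $T$. So it lies
in $\rho H$ for every deformation.

Given $\tau\in T$, slide the corresponding point along its arc into a
small neighbourhood of $o$, and place it on the initial segment of
$\lambda$. The rest of $\lambda$ is an arc defining
$\rho_1^{-1}\tau\rho_1$ for some $\rho_1\in\rho H$. Hence $\rho$
normalizes $H$. Simple loops generate the fundamental group, so the
orbits of $H$ are blocks for the monodromy group. They have equal size,
at least two, which gives the first assertion. They also define a
factorization $Y\to Y'\to P$ with $Y'\to P$ unbranched at the movable
points. If $x$ is not joinable, then $x\cap f^{-1}(o)$ is a union of
blocks, as required.

Conversely, such a factorization persists under deformations, and the
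two points transposed in a push have the same image in $Y'$. \qed

\begin{lem}\label{planar}
Let $Y$ have genus zero and let $x$ be not joinable. Then each push at
another boundary circle is a join, and after it $x$ is still not
joinable.
\end{lem}

\proof Take $Y'$ from Lemma \ref{blocks}. Neither of the transposed
points lies on $x$. The new surface covers a connected surface
homeomorphic to $Y'$, and $x$ is still the full preimage of a boundary
circle. Thus the new surface is connected and $x$ is not joinable.
A cut would have disconnected $Y$. \qed

\subsection{Coverings without handles}

\begin{lem}\label{annulus}
If $P$ is an annulus, all branch points are movable, and $Y$ has
positive genus, then $f$ is not handle-free.
\end{lem}

\proof Let $\sigma$ be the monodromy along one boundary circle of $P$,
with $c$ cycles, and let $\tau_1,\dots,\tau_j$ be the local
monodromies. By the Riemann--Hurwitz formula, exactly
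$g(Y)+c-1$ steps of the sequence
$\sigma,\sigma\tau_1,\sigma\tau_1\tau_2,\dots$ merge two cycles. Using
Hurwitz moves, bring to the front $c-1$ transpositions connecting the
cycles of $\sigma$. Then $\sigma\tau_1\dots\tau_{c-1}$ is a single
cycle, and some later $\tau_i$ merges two cycles. The two letters of
$\tau_i$ were separated by some $\tau_l$ with $c\leq l<i$. Move
$\tau_i$, unchanged, to the place after $\tau_l$. Passing to a smaller
annulus, we may assume that $j=2$, that $\sigma$ is the cycle
$z\mapsto z+1$ of $\mathbb Z/n$, and that $Y$ has genus one.

Over all deformations and all such numberings, choose $\tau_1=(0,a)$
with the least $a>0$. The cycles of $\sigma\tau_1$ are
$(0,\dots,a-1)$ and $(a,\dots,n-1)$, and $\tau_2$ has a letter in
each. Moving the second branch point around the annulus conjugates
$\tau_2$ by powers of $\sigma\tau_1$. So we can make $\tau_2=(0,e)$
and then, using powers of $(\sigma\tau_1)^a$, achieve $a\leq e<2a$. If
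$e>a$, a Hurwitz move puts $(a,e)$ in the first place, contrary to the
choice of $a$. Hence $\tau_1=\tau_2$. This is a handle, because
$\sigma$ is transitive. \qed

\begin{lem}\label{joinable}
Let $f$ be handle-free, of degree at most $d$, with at least $L$
movable points. If $Y$ has positive genus, then all its boundary
circles are joinable.
\end{lem}

\proof Suppose not. Pass to the map $Y\to Y'$ of Lemma \ref{blocks}
and cap the other boundary circles. We get a handle-free covering
$f:Y\to P$ of some degree $n$, with at least $\log_2n+1$ movable
points, such that $Y$ has positive genus and one boundary circle. Take
such a covering with the least $n$. Clearly $n\geq2$.

We first find a non-separating cut. Let $q$ be a movable point. Choose
a connected graph $G\subset P$, with all other branch points among its
vertices, whose complement is a collar of $\partial P$ containing $q$.
Pushing $q$ inside the collar is a cut, and the new surface retracts
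onto $f^{-1}(G)$. Suppose that $f^{-1}(G)$ has two components
$G_1,G_2$. Since $Y$ has positive genus, one of them, say $G_1$, has
an edge $e$ lying on a cycle. A regular neighbourhood of $G_1$ has
connected boundary. Therefore, winding $q$ around the collar, we can
bring it next to $f(e)$ so that it transposes the sheet of $e$ with
the sheet of an edge $e'$ of $G_2$. Move $q$ across $f(e)$. This
exchanges the terminal vertices of $e$ and $e'$. As $G_1$ remains
connected without $e$, the new graph $f^{-1}(G)$ is connected. The
point $q$ is again in the collar and now gives a non-separating cut.

After this cut we have a connected surface $Y_1$ with two boundary
circles and at least $\log_2n\geq1$ movable points. If these circles
could be joined, the preimage of a collar containing the two pushed
points would have genus one, contrary to Lemma \ref{annulus}. So
neither is joinable. By Lemmas \ref{blocks} and \ref{planar}, $Y_1$
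has positive genus. Lemma \ref{blocks} gives a map $Y_1\to Y_1'$ under
which the two circles have different images, so its degree is at most
$n/2$. Capping one of the circles contradicts the choice of $n$. \qed

\subsection{Concentration of the genus}

\begin{prop}\label{pants}
Let $f:X\to\PP$ be a handle-free covering of degree $d$ and genus
$g>0$ with $k\geq2L$ movable points. After a deformation, there are a
pair of pants $P\subset\PP$ without fixed branch points and a
component $Y$ of $f^{-1}(P)$ which has genus $g$ and is ramified over
all $k$ movable points.
\end{prop}

\proof Cut $\PP$ along disjoint curves into pairs of pants without
fixed branch points and discs with at most one. The components of the
preimages of these curves will be called \emph{circles}, and the
pieces into which they cut $X$ \emph{regions}. Let $\nu$ be the number
of circles. Distances between regions are measured in the dual graph.
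A movable point \emph{lies in} the region containing its ramification
point.

A push in a region $W$ can be viewed as a deformation of $f$ carrying
a movable point into an adjacent region. A join lowers $\nu$ by one
and merges the regions beyond the two joined circles; if they already
coincide, the genus of that region grows. A cut raises $\nu$ by one
and may split $W$ into two regions, both adjacent to the receiving
region. By Lemma \ref{blocks}, any chosen points of $W$ can therefore
be transferred to a given adjacent region, with one push each. If the
transfer follows a shortest path to a region $Y$, it brings the points
closer to $Y$ and can only enlarge $Y$.

\emph{Step 1. Some deformation has a region of positive genus.}
Suppose not. Since $g>0$, some region has a boundary circle that does
not separate $X$. Call such regions cyclic. Each of them has at least
two non-separating boundary circles. Transfer a movable point along a
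shortest path to a cyclic region $W$. By Lemmas \ref{blocks} and
\ref{planar}, at most one boundary circle of $W$ is not joinable. So we
can join a non-separating circle $x$ with some circle $y$. The regions
beyond $x$ and $y$ are different, since no genus can appear. The
region beyond $x$ has a second non-separating circle, and it is not
affected by the join. Thus the point lies again in a cyclic region,
and $\nu$ has dropped. This cannot continue indefinitely.

\emph{Step 2.} Transfer all movable points to a region of positive
genus. Among all deformations in which they lie in one region $Y$ of
positive genus, choose one with the least value $\nu_0$ of $\nu$. We
claim that every boundary circle of $Y$ bounds a disc in $X$ on the
side away from $Y$.

Suppose that one does not. By Lemma \ref{joinable}, we can push $L$
points out of $Y$ by successive joins at this circle. The resulting
circle does not bound a disc on its far side either, since such a disc
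would contain a disc bounded by the original circle. So we have the
following situation with $j=1$:
\begin{itemize}
\item[$(*_j)$] $L$ movable points lie in a region $W$, the others lie
in a region $Y$ of positive genus, and $\nu=\nu_0-jL$. Some boundary
circle $x$ of $W$ does not bound a disc on the side of $W$, and the
region beyond $x$ is at distance at most $j-1$ from $Y$.
\end{itemize}
In this situation $W$ is at distance exactly $j$ from $Y$. Otherwise,
returning the $L$ points to $Y$ along a shortest path would give
$\nu<\nu_0$. Also, $x$ is not joinable in $W$. Otherwise we could
return them through $x$ by at most $jL$ pushes, the first of which is
a join, and again get $\nu<\nu_0$. By Lemma \ref{joinable}, $W$ has
genus zero. The condition on $x$ now implies that $W$ has another
boundary circle which does not bound a disc on the side away from $W$.
By Lemmas \ref{blocks} and \ref{planar}, all $L$ points can be pushed
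out by successive joins at that circle. This gives $(*_{j+1})$.

As $\nu\geq0$, we have a contradiction, and the claim follows. Hence
$Y$ has genus $g$. If $Y$ lies over a disc, remove two small discs
from it to obtain $P$. \qed

\section{Degenerations of coverings}

\subsection{Hurwitz curves}\label{curve}
Let $f:Y\to\PP$ be a connected covering of degree $n$, unbranched
outside $p_1,\dots,p_m,q$, whose local monodromy at $q$ is a cycle of
length $K\geq2$. We let $q$ move and keep the $p_i$ fixed. A disc
containing $q$ and $p_i$, but no other $p_j$, will be called a
\emph{$p_i$-disc}.

Include two unbranched points among the $p_i$ and number the points
over each $p_i$. Numbered coverings have no automorphisms, so those
obtained by moving $q$ form a family over a connected finite unramified
covering $B^0$ of $\PP\setminus\{p_1,\dots,p_m\}$. Let $b:B\to\PP$ be
its smooth completion and $\delta=\deg b$. The family extends to a
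finite morphism
$$\pi:\mathcal Y\to B\times\PP$$
with $\mathcal Y$ a normal projective surface. It is branched only
along the curves $H_i=B\times\{p_i\}$ and the graph $\Gamma$ of $b$.
Indeed, near each fibre $\{\beta\}\times\PP$ the numbering over one of
the two unbranched points shows that there is no branching along that
fibre.

\subsection{Non-separating cuts}

\begin{lem}\label{cut}
Let $K=2$ and let $Y$ have positive genus. After a motion of $q$,
there is a $p_i$-disc, for some $i$, whose preimage contains a
non-separating annulus.
\end{lem}

\proof Suppose not. The preimage of a $p_i$-disc consists of discs and
at most one annulus, so all its boundary curves are null-homologous. A
power of the monodromy of the family around a point of
$B\setminus B^0$ is a product of Dehn twists along such curves. Hence,
after replacing $B$ by a finite covering, the local system
$H_1(Y,\mathbb Z)$ extends to $B$, and the period matrix $\Omega$
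extends holomorphically with values in the Siegel upper half-space.

By Rauch's formula \cite{R}, the derivative of $\Omega$ with respect to
$q$ is a non-zero multiple of the matrix $(\omega_i(r)\omega_j(r))$.
Here the $\omega_i$ are the normalized holomorphic differentials,
evaluated in a local parameter at the ramification point $r$ over $q$.
They have no common zero. So in any local coordinate on $B$ we have
$\Omega'=aa^T$, where the column $a$ is locally bounded and generically
non-zero.

Put $M=\operatorname{Im}\Omega$. An integral homology class
corresponds to $v=\xi+\Omega\eta$ with integral columns $\xi,\eta$,
and the square of its Hodge norm is $u=\bar v^{T}M^{-1}v$. Put
$w=M^{-1}\bar v$. Using $2iM\eta=v-\bar v$, we compute
$$\partial u=\tfrac i2\,w^T\Omega'w=\tfrac i2\,(a^Tw)^2,\qquad
\bar\partial w=\tfrac1{2i}\,M^{-1}\overline{\Omega'w},$$
and therefore
$$\bar\partial\partial u=\tfrac12\,|a^Tw|^2\,a^TM^{-1}\bar a
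=|\partial u|\;a^TM^{-1}\bar a.$$
Thus $\Delta u=V\cdot\nabla u$ for a locally bounded vector field $V$.
By Hopf's strong maximum principle (\cite{GT}, Theorem 3.5), $u$ is
constant near any local minimum.

The integral classes in all fibres form a covering space of $B$. On it
$u$ is real analytic, and it is proper because $B$ is compact. If $u$
were non-constant on some components, it would attain a minimum on
their union, which is impossible. So $a^Tw=0$ for all integral
classes. The corresponding columns $w$ span the whole space, whence
$a=0$, a contradiction. \qed

\subsection{Joins of prescribed cycles}

\begin{lem}\label{hodge}
Suppose that each $p_i$ with $i\geq4$ is unbranched or a simple branch
point, and that at most $K$ of them are branch points. Let
$Z\subset f^{-1}(p_1)$ consist of more than $3n/\sqrt K$ points. After
a motion of $q$, there is a $p_1$-disc such that one component of its
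preimage contains two points of $Z$.
\end{lem}

\proof We use Mumford's rational intersection pairing \cite{Mum} on
$\mathcal Y$. It is defined by pulling back to a resolution, so it
satisfies the Hodge index theorem. Each point $y\in f^{-1}(p_i)$, of
ramification index $e_y$, gives a section of $\mathcal Y\to B$, again
denoted by $y$. The ramification point over $q$ gives a section $r$.

Let $b(\beta)=p_i$, and let $w=w_\beta$ be the ramification index of
$b$ at $\beta$. In suitable coordinates $(t,u)$ at $(\beta,p_i)$, the
curves $H_i$ and $\Gamma$ are $u=0$ and $u=t^w$. The points of
$\mathcal Y$ over $(\beta,p_i)$ correspond to the components of the
preimage of a small $p_i$-disc in a nearby fibre. Let $Q_\beta$ be the
point through which $r$ passes, and $\ell=\ell_\beta\geq K$ the local
degree of $\pi$ at it. Only one of the sections $y$ passes through each
of the other points.

If $D,D'$ are different branches of $\pi^{-1}(H_i\cup\Gamma)$ at
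$Q_\beta$, of degrees $a,a'$ over their images, then
\begin{equation}\label{local}
(D\cdot D')_{Q_\beta}=aa'w/\ell.
\end{equation}
To see this, blow up $(\beta,p_i)$ with weights $(1,w)$ and normalize
the covering. The exceptional curve has self-intersection $-1/w$. In
the chart $(t,u/t^w)$ it is $t=0$, and the strict transforms of $H_i$
and $\Gamma$ cross it transversally at two different points. The
complement of these three curves is a product in this chart, so the
part $\mathcal E$ of the pull-back of the exceptional curve lying over
$Q_\beta$ has irreducible support. The strict transforms of $D$ and
$D'$ are disjoint, since the branch locus has normal crossings there.
By the projection formula, their intersection numbers with
$\mathcal E$ are $a$ and $a'$, and $\mathcal E^2=-\ell/w$. This gives
(\ref{local}).

Write $\pi^*\Gamma=Kr+D$. The curve $D$ meets $r$ only at the points
$Q_\beta$, where it has degree $\ell_\beta-K$ over $\Gamma$. Since
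$r\cdot\pi^*\Gamma=\Gamma^2=2\delta$, we get
$$Kr^2=2\delta-\sum_i\sum_{b(\beta)=p_i}
w_\beta\Bigl(1-\frac K{\ell_\beta}\Bigr).$$
The inner sum is always at most $\delta$. It is zero for an unbranched
$p_i$, and at most $\delta/(K+1)$ for a simple one, because then
$\ell_\beta\leq K+1$. Hence $r^2\geq-2\delta/K$.

Put $F=\pi^*H_1=\sum_{f(y)=p_1}e_yy$. Then $F^2=F\cdot y=0$ and
$F\cdot r=\delta$. For $z\in Z$, the equality $F\cdot z=0$ and
(\ref{local}) give
$$z^2=-\sum_{Q_\beta\in z}w_\beta\,
\frac{\ell_\beta-e_z}{e_z\ell_\beta}\geq-\sum_{Q_\beta\in z}w_\beta,
\qquad z\cdot r=\sum_{Q_\beta\in z}\frac{w_\beta}{\ell_\beta}.$$
Suppose that the lemma is false. Then the sections $z\in Z$ are
pairwise disjoint. Put $\varepsilon=|Z|/n>3/\sqrt K$ and
$$A=\sum_{z\in Z}z-\varepsilon F,\qquad R=r-\frac1nF.$$
Since $K\leq n$, we obtain
$$A^2\geq-\delta,\qquad R^2=r^2-\frac{2\delta}n\geq-\frac{4\delta}K,
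\qquad A\cdot R\leq\Bigl(\frac1K-\varepsilon\Bigr)\delta
<-\frac{2\delta}{\sqrt K}.$$
Both $A$ and $R$ have degree zero on the fibres of $\mathcal Y\to B$.
By the Hodge index theorem the pairing is negative semidefinite on
such divisors. So $(A\cdot R)^2\leq A^2R^2\leq4\delta^2/K$, a
contradiction. \qed

\subsection{Existence of handles}

\begin{thm}\label{handle}
Let $f:X\to\PP$ be a connected handle-free covering of degree $d$ and
genus $g$ with $k$ movable points. Then either $\min(k,g)<8$ or
$$k\cdot\min(k,g)^2\leq48^2d^2.$$
\end{thm}

\proof Since $L^3\leq36d^2$, we may assume that $k\geq4L$. Put
$N=\lfloor\min(k,g)/8\rfloor$. If the theorem fails, then $N\geq1$ and
\begin{equation}\label{N}
N+1>6d/\sqrt k.
\end{equation}
Take the covering $Y\to P$ of Proposition \ref{pants}. When we cap the
boundary of $P$, we denote the centres of the caps by $p_1,p_2,p_3$.

Apply Lemma \ref{cut} to the capped covering, with one movable point
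as $q$. The point $p_i$ given by the lemma is not another movable
point, since that would give a handle. So we obtain a non-separating
cut at the boundary. Repeat this with the smaller surface until $N$
cuts have been made over one boundary circle of $P$, say the one
around $p_1$. At most $3N$ steps are needed, so the surface, which we
still call $Y$, remains connected and of positive genus.

These $N$ points lie in a collar which has been removed from $P$. Call
a component of the covering over this collar \emph{active} if it is
ramified. Let $h$ be the number of active components, and $Z$ the set
of boundary circles of $Y$ adjoining them. Each cut either creates an
active component with two circles in $Z$, or adds one circle to an
existing component. Hence
\begin{equation}\label{Z}
|Z|=N+h,\qquad 1\leq h\leq N.
\end{equation}

We claim that two circles of $Z$ can be joined as long as (\ref{Z})
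holds and $Y$ has at least $k/2$ movable points. Remove from $P$ a
small disc without branch points. The new boundary circles of $Y$ have
degree one. By Lemma \ref{joinable}, we can push movable points into
this disc, by successive joins at one growing circle, until fewer than
$L$ remain outside. The disc then contains $K-1$ points whose
monodromies multiply to a cycle of length $K$, where
$K\geq k/2-L\geq k/4\geq L$. Move this disc as a single branch point
$q$. By (\ref{N}) and (\ref{Z}), Lemma \ref{hodge} applies. It brings
$q$ next to $p_1$ so that the $K$-cycle contains letters $a,a'$ from
two different circles of $Z$. All factorizations of a $K$-cycle into
$K-1$ transpositions are Hurwitz equivalent (\cite{K1}, Proposition
2.1), and one of them begins with $(a,a')$. Pushing that point gives
the required join. The other $K-2$ points stay in $P$, so only one
movable point has been used up.

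If the joined circles adjoin different active components, then $h$ and
$|Z|$ both drop by one, and (\ref{Z}) persists. Since $k-4N\geq k/2$,
we can repeat the procedure until, after at most $N$ joins, two
circles adjoining the same component are joined. The covering over the
collar then has a component of positive genus, contrary to Lemma
\ref{annulus}. \qed

\section{Factorizations in symmetric groups}

\subsection{Notation}
The factorization semigroup $\Sigma_d$ is generated by the symbols
$x_\sigma$, $\sigma\in\Sd\setminus\{1\}$, with the relations
$x_\sigma\cdot x_\rho=x_\rho\cdot x_{\rho^{-1}\sigma\rho}$. An element
$s$ has a \emph{product} $\alpha(s)\in\Sd$ and a \emph{type}, the
collection of conjugacy classes of its factors. Let $\Sigma_d^{\Sd}$
be the set of elements whose factors generate $\Sd$. We write
$|\sigma|$ for the least number of transpositions with product
$\sigma$, and call $x_\tau^2$ a \emph{square} if $\tau$ is a
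transposition. We use two facts from \cite{K1} (Theorems 2.1 and 2.2
with Proposition 2.1, and Proposition 1.1 with Lemma 1.1).
\begin{itemize}
\item[(A)] An element whose factors are transpositions with product
$\sigma$ equals $r(\sigma)$ times a product of squares. Here
$r(\sigma)$ consists of $|\sigma|$ transpositions, each preserving the
orbits of $\sigma$, and depends only on $\sigma$.
\item[(B)] Squares are central. If $s\in\Sigma_d^{\Sd}$, then
$s\cdot x_\tau^2$ does not depend on the transposition $\tau$.
\end{itemize}

\subsection{The excess of a tuple}
Let $c=(c_0,\dots,c_m)$ be any tuple in $\Sd$, and $o(c)$ the number
of orbits of the group it generates. Put
$$\kappa(c)=|c_0\dots c_m|+2o(c),\qquad
\chi(c)=2d-\sum|c_i|,\qquad \varphi(c)=\kappa(c)-\chi(c)^+,$$
where $\chi^+=\max(\chi,0)$. We call $\varphi$ the \emph{excess}.

A \emph{completion} of $c$ is a sequence of transpositions which,
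appended to $c$, gives a transitive tuple with product $1$. By (A),
the shortest completions have length $\kappa-2$. Each of them defines
a connected covering of $\PP$ of genus $g=(\kappa-\chi)/2$. Thus
$\varphi=\min(\kappa,2g)$. The functions $\kappa$ and $\chi$ are
additive for direct sums of tuples acting on disjoint sets. If one
$c_i$ is multiplied by a transposition, a completion can be repaired
by adding one transposition. Hence
\begin{equation}\label{lip}
|\varphi(c)-\varphi(c')|\leq2\operatorname{dist}(c,c'),\qquad
\operatorname{dist}(c,c')=\sum|c_i^{-1}c_i'|.
\end{equation}

Fix $c$. A \emph{frame} is a tuple $h=(h_0,\dots,h_m)$ in $\Sd$. Put
$c^h=(h_i^{-1}c_ih_i)_i$, and call $\varphi(c^h)$ the excess of $h$. A
\emph{move} multiplies some consecutive entries $h_a,\dots,h_b$ on the
right by one transposition, and a \emph{chain} is a sequence of moves.
A move involving all entries does not change the excess. Put
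$$E=E(d,\chi)=\frac d{\sqrt{d^{2/3}+\chi^+}},\qquad \chi=\chi(c).$$
Note that $\sqrt{d/3}\leq E\leq d^{2/3}$.

\begin{lem}\label{descent}
There is an absolute constant $C_1$ such that each frame is connected
to a frame of excess at most $C_1E$ by a chain along which the excess
never exceeds its initial value.
\end{lem}

\proof Take a shortest completion of $c^h$, and declare its $\kappa-2$
branch points movable. A deformation consists of Hurwitz moves between
these transpositions and of passages of one of them past an entry of
$c^h$. Such a passage either keeps the entry or conjugates it by the
transposition. So a deformation gives a chain along which $\kappa$
does not exceed its initial value. If a handle appears, delete it and
start again with a smaller $\kappa$. We end with a handle-free
covering. By Theorem \ref{handle}, either $\varphi=O(1)$ or
$(\varphi+\chi^+)\varphi^2=O(d^2)$. In both cases $\varphi=O(E)$. \qed

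\subsection{Chains of small excess}

\begin{prop}\label{chain}
There is an absolute constant $C_2$ such that, for every tuple $c$,
any two frames of excess at most $C_1E$ are connected by a chain along
which the excess is at most $C_2E$.
\end{prop}

\proof \emph{Case 1: $\sum|c_i|\leq4d$.} The assertion is unchanged if
the $c_i$ are replaced by conjugates. Lay the non-trivial cycles of
$c_0,c_1,\dots,c_m$ one after another around $\mathbb Z/d$, each on
consecutive letters. Their total length is at most $8d$, so each
letter is moved by at most eight of the $c_i$. Divide $\mathbb Z/d$
into $O(\sqrt d)$ intervals of length $O(\sqrt d)$ and cut the cycles
at the ends of these intervals. This changes $c$ by a distance
$O(\sqrt d)$ and does not increase $E$. By (\ref{lip}), the excess of
every frame changes by $O(\sqrt d)=O(E)$. In view of Lemma
\ref{descent}, we may therefore assume that $c$ preserves the
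intervals.

For a union $U$ of intervals, let $\chi_U$ be the value of $\chi$ on
the restriction of $c$ to $U$. The numbers $\chi_J-\chi|J|/d$, where
$J$ runs over the intervals, are $O(\sqrt d)$ and have sum zero. Order
the intervals $J_1,J_2,\dots$ so that all partial sums are
$O(\sqrt d)$. Let $U_j=J_1\cup\dots\cup J_j$, and let $V_j$ be its
complement. For $U=U_j$ and for $U=V_j$ we have
$\chi_U=\chi|U|/d+O(\sqrt d)$. Consequently
\begin{equation}\label{parts}
\chi_{U_j}^++\chi_{V_j}^+=\chi^++O(\sqrt d),\qquad
E(|U|,\chi_U)=O(E).
\end{equation}
The second estimate is clear if $\chi\leq d^{2/3}$. Otherwise
$E\geq d/\sqrt{2\chi}$. If $\chi_U\geq\chi|U|/2d$, then
$E(|U|,\chi_U)\leq\sqrt{2d|U|/\chi}$. If not, then
$|U|=O(d^{3/2}/\chi)$ and
$E(|U|,\chi_U)\leq|U|^{2/3}=O(d/\chi^{2/3})$.

We construct frames $a_j$ on $U_j$, independent of the given frame
$h$, and connect $h$ successively to frames $a_j\oplus b_j$, where
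$b_j$ is a frame on $V_j$. Both summands will satisfy the bound of
Lemma \ref{descent} on their own sets. By (\ref{parts}) and the
additivity of $\kappa$, the excess of $a_j\oplus b_j$ is then $O(E)$,
with a constant independent of $j$. We start with $b_0=h$.

Suppose that the current frame is $h=a_j\oplus b_j$, and put
$J=J_{j+1}$. The supports of the entries of $c^h$ meet $V_j$ in at
most $8|V_j|$ letters, counted with multiplicity. So they meet some
subset of $V_j$ of size $|J|$ in at most $8|J|$ letters. Multiplying
all $h_i$ by one permutation of $V_j$, we may assume that this subset
is $J$. For each $i$ in turn, multiply $h_i$ by transpositions of the
set $X_i=J\cup Jh_i$ until it is the identity on $J$.

Let $u_i$ be the number of letters of $X_i$ moved by the initial
$h_i^{-1}c_ih_i$. Then $\sum u_i\leq16|J|$. Deleting these $u_i$
letters from their cycles gives a permutation, at distance at most
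$u_i$, which commutes with all permutations of $X_i$. Hence the $i$-th
entry stays within distance $2u_i$ of its initial value. By
(\ref{lip}), the excess stays $O(E)$.

The frame now has the form $(a_j\oplus1_J)\oplus b'$. Apply Lemma
\ref{descent} to $a_j\oplus1_J$, using a chain chosen once and for
all, and then to $b'$. This defines $a_{j+1}$ and $b_{j+1}$, and the
excess never exceeds its value before these two chains. When the
intervals are exhausted, we have reached a frame independent of the
initial one.

\emph{Case 2: $\sum|c_i|>4d$.} Here $\varphi=\kappa$ and $E=d^{2/3}$.
Choose $j$ such that $2d\leq|c_0|+\dots+|c_j|<3d$. Let $\bar c(h)$ be
obtained from $c^h$ by replacing the entries with indices $i>j$ by
their product. For every $h$,
$$-2d\leq\chi(\bar c(h))\leq0,\qquad
\kappa(c^h)\leq\kappa(\bar c(h)).$$
A move for $\bar c(h)$ is realized by a move for $c$ which preserves
the ratios $h_ih_m^{-1}$, $i>j$.

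First we arrange that $\kappa(\bar c(h))=O(E)$. Take a shortest
completion of $c^h$ and append it to $\bar c(h)$. The resulting tuple
has product $1$, but it may have several orbits $X_1,\dots,X_l$. Order
them by increasing value of $\chi$ on the restrictions of $\bar c(h)$.
Then $\chi\leq0$ on each union $X_1\cup\dots\cup X_i$. For
$i=2,\dots,l$, add two equal transpositions linking $X_i$ to the
preceding union. Then deform the connected covering with sheets
$X_1\cup\dots\cup X_i$, deleting handles, until it is handle-free. If
it has $k'$ movable points, its genus exceeds $k'/2$, so $k'=O(E)$ by
Theorem \ref{handle}.

Thus the total number of transpositions is $O(E)$ at all times. They
always form a completion of the current $c^h$. Indeed, deformations
preserve transitivity, and after a handle is deleted its two letters
are still in one orbit. So the excess of $h$ stays $O(E)$. At the end
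these transpositions form a completion of $\bar c(h)$, as required.

Next make the ratios $h_ih_m^{-1}$, $i>j$, trivial by moves involving
one entry at a time. Each such move changes $\bar c(h)$ by a distance
at most two. After each of them apply Lemma \ref{descent} to
$\bar c(h)$. This keeps the ratios and restores the bound
$\kappa(\bar c(h))\leq C_1E$. We arrive at a frame with
$h_{j+1}=\dots=h_m$, that is, at a frame for the fixed tuple
$(c_0,\dots,c_j,c_{j+1}\dots c_m)$. Lemma \ref{descent} and Case 1,
applied to this tuple, finish the proof. \qed

\subsection{The stabilization theorem}

\begin{lem}\label{squares}
Fix $\sigma_0,\dots,\sigma_m$ and
$k\geq\kappa(\sigma_0,\dots,\sigma_m)+2L$. There is at most one
element $s\in\Sigma_d^{\Sd}$ with $\alpha(s)=\sigma_0^{-1}$ of the form
$x_{\sigma_1}\cdots x_{\sigma_m}\cdot\bar s$, where $\bar s$ consists
of $k$ transpositions. For any transposition $\tau$, one can choose
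$\bar s$ to end with $x_\tau^2$.
\end{lem}

\proof By (A), $s=s_0\cdot x_{\tau_1}^2\cdots x_{\tau_N}^2$. Here $s_0$
depends only on the $\sigma_i$, its factors generate a group $G$ with
$o=o(\sigma_0,\dots,\sigma_m)$ orbits, and $N\geq o+L$.

Adjoin the members of a sequence of transpositions to $G$ one by one.
Call the sequence \emph{reduced} if each member links two orbits of
the current group or, once that group is transitive, does not belong
to it. The transpositions in a transitive group generate a product of
symmetric groups on blocks of equal size. Adjoining a new
transposition at least doubles this size. So a reduced sequence has
length at most $o-1+\log_2d<N$.

Let $\tau_1',\dots,\tau_N'$ be the list for a second element. Order it
so that it begins with a reduced sequence $\tau'_1,\dots,\tau'_a$
generating $\Sd$ together with $G$. Suppose that the two lists agree
in the first $i$ places, where $i<a$. Extend these $i$ members, within
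the first list, to a reduced sequence generating $\Sd$ together with
$G$. Some member is left out, and by (B) it can be replaced by
$\tau'_{i+1}$. Once the lists agree in $a$ places, (B) allows us to
replace all remaining members arbitrarily. Since $a<N$, both
assertions follow. \qed

\begin{thm}\label{semigroup}
There is an absolute constant $C$ with the following property. Let
$s_1,s_2\in\Sigma_d^{\Sd}$ have the same type and the same product.
Let $s_1$ have $k$ factors which are transpositions and other factors
$\sigma_1,\dots,\sigma_m$. Put
$$\iota=|\alpha(s_1)|+\sum|\sigma_i|,\qquad
k_0=\max(0,2d-2-\iota).$$
If $k$ satisfies {\rm(\ref{hyp})}, then $s_1=s_2$.
\end{thm}

\proof Put $c=(\alpha(s_1)^{-1},\sigma_1,\dots,\sigma_m)$. Say that a
frame $h$ with $h_0=1$ \emph{represents} $s$ if $s$ has a
factorization consisting of the entries of $c^h$ with indices
$1,\dots,m$, followed by $k$ transpositions. Each of $s_1,s_2$ is
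represented by some frame.

By (A), the $k$ transpositions can be rewritten as a shortest
completion followed by squares. Carry out the proof of Lemma
\ref{descent} with this completion, placing the branch point of $c_0$
at infinity. The deformations are then braids in the plane, and the
deleted handles are squares, which we keep aside. So the element of
$\Sigma_d$ does not change. Thus $s_1$ and $s_2$ are represented by
frames of excess at most $C_1E$.

Connect these frames by the chain of Proposition \ref{chain}. Replace
every frame $(h_i)$ in it by $(h_ih_0^{-1})$. This preserves the
excess, and it turns a move on the entries $0,\dots,b$ into a move on
the entries $b+1,\dots,m$. So we may assume that $h_0=1$ throughout.
We have $k_0\leq\chi^+\leq k_0+2$, and hence $k-k_0\geq CE$. Along the
chain,
$$k-\kappa(c^h)\geq k-k_0-2-C_2E\geq(C-C_2)E-2\geq2L$$
if $C$ is large enough, because $E\geq\sqrt{d/3}$.

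Suppose that a frame of the chain represents $s_1$, that
$c^h=(\rho_0,\dots,\rho_m)$, and that the next move multiplies
$h_a,\dots,h_b$ by $\tau$. By Lemma \ref{squares}, the factorization
can be chosen to contain the central element $x_\tau^2$. Put it after
$x_{\rho_b}$ and use the relation
$$x_{\rho_a}\cdots x_{\rho_b}\cdot x_\tau
=x_\tau\cdot x_{\tau\rho_a\tau}\cdots x_{\tau\rho_b\tau}.$$
Then move the two transpositions to the right end, leaving the other
factors unchanged. So the next frame also represents $s_1$. The last
frame represents both elements, and Lemma \ref{squares} gives
$s_1=s_2$. \qed

\begin{cor}\label{stab}
If $s_1,s_2\in\Sigma_d^{\Sd}$ have the same type and the same product,
then $s_1\cdot x_{(1,2)}^{2N}=s_2\cdot x_{(1,2)}^{2N}$ whenever
$2N\geq Cd^{2/3}$.
\end{cor}

\proof The inequality $k\geq k_0$ always holds, and multiplication by
squares does not change $k_0$. \qed

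\section{Hurwitz spaces}

By Propositions 3.3 and 3.5 of \cite{K1}, the irreducible components
of the Hurwitz space of marked degree $d$ coverings of a disc
correspond to the elements of $\Sigma_d$. For unmarked coverings of
$\PP$ they correspond to the elements with product $1$, taken up to
simultaneous conjugation. The Galois group is the group generated by
the factors. Theorem \ref{semigroup} therefore gives the following.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let the
type $t$ consist of $k$ transpositions and the conjugacy classes of
arbitrary other permutations $\sigma_1,\dots,\sigma_m\in\Sd$. Put
$k_0=\max(0,2d-2-\sum|\sigma_i|)$. If
$$k\geq k_0+\frac{C\,d}{\sqrt{d^{2/3}+k_0}},$$
then $\HUR_{d,t}^{\Sd}(\PP)$ is irreducible or empty.

The same holds for the space of marked coverings of a disc with Galois
group $\Sd$, type $t$, and given global monodromy $\sigma$, if
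$|\sigma|$ is included in the sum defining $k_0$.
\end{thm}

\begin{cor}
A non-empty space $\HUR_{d,t}^{\Sd}(\PP)$ of coverings of genus $g$
with $k$ simple branch points is irreducible if
$\min(k,2g)\geq Cd^{2/3}$. If the total ramification in the special
fibres is at least $2d-2$, then the condition $k\geq Cd^{2/3}$
suffices.
\end{cor}

\proof We have $k-k_0=\min(k,2g)$, and $k_0=0$ in the second case.
\qed

\medskip
For instance, $Cd^{2/3}$ simple branch points suffice when there are
three special fibres with all ramification indices equal to $2$, $3$,
and $7$, respectively.

\end{document}
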